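\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Inverting L\'evy's arcsine law at a single time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical converses of the arcsine law, due to Dynkin, Lamperti, Spitzer, Getoor and Sharpe, assume the law at all times, or asymptotically at all large times. We show that one time is enough. If the last point of a regenerative set before time $1$ is arcsine distributed, then on $[0,1]$ the set has the law of the Brownian zero set. For an arbitrary sequence of regenerative sets, convergence of this one random variable implies convergence of the whole set. Consequently, the time that a L\'evy process $X$ spends positive up to time $1$ is arcsine distributed if and only if $\P(X_t>0)=1/2$ for $0<t\leq 1$, and likewise for random walks. No regularity is assumed. We also give counterexamples for generalised arcsine laws.
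\end{abstract}

\section{Introduction}

Let $\cR\subset[0,\infty)$ be a regenerative set, by which we mean the closed range of a possibly killed subordinator issued from the origin, and put $g_t=\max(\cR\cap[0,t])$. Examples are the epochs of a renewal process and the closed zero set of a nice Markov process started at zero. We reserve the symbol $\cZ$ for the zero set of Brownian motion. For a real L\'evy process $X$ issued from the origin, put $A_t=\int_0^t\1_{\{X_s>0\}}\dd s$.

L\'evy \cite{Levy} proved that, for Brownian motion, both $g_t/t$ and $A_t/t$ have the arcsine law
\begin{equation}\label{arcsine}
\frac{\dd x}{\pi\sqrt{x(1-x)}},\qquad 0<x<1.
\end{equation}
Converses to this result have a long history. Dynkin \cite{Dynkin} and Lamperti \cite{Lamperti} showed that, for a renewal process, $g_t/t$ converges in law to \eqref{arcsine} as $t\to\infty$ precisely when the tail of the step distribution is regularly varying with index $-1/2$. For the proportion of positive terms in a random walk, the corresponding criterion is Spitzer's condition \cite{Spitzer}. Getoor and Sharpe \cite{GS} proved that $A_t/t$ has the law \eqref{arcsine} \emph{for every} $t>0$ if and only if $\P(X_t>0)=1/2$ for every $t>0$. Their theorem has recently been revisited, in the same form, in \cite{ADP, Pitters}. More recently still, Kevei \cite{Kevei} solved the Dynkin--Lamperti problem, by deducing regular variation from the convergence of the product of the tail and the renewal function. Each of these results has a version for the generalised arcsine laws, that is, the beta laws with parameters $(\alpha,1-\alpha)$.

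All of these converses use a hypothesis on an unbounded range of times. This is what gives access to Laplace transforms in the time variable, or to a limiting equation on a half-line. They leave open the following question: what can be deduced from the arcsine law at \emph{one} time, or along one sequence of times? We know of no earlier treatment of it. The difficulty is that the law of $g_1$ depends on the subordinator in a non-linear way and, as we shall see, does not determine $\cR\cap[0,1]$ in general.

We answer the question completely for the law \eqref{arcsine}. In the next section we prove that $g_1$ has this law only if $\cR\cap[0,1]$ is distributed as $\cZ\cap[0,1]$. We then deduce that convergence of $g_1$ to \eqref{arcsine} is equivalent to an invariance principle, for any sequence of regenerative sets whatsoever. Section \ref{sec:positive} transfers these results to the time spent positive by L\'evy processes and random walks. In Section \ref{sec:general} we show that the value $\alpha=1/2$ matters. For $\alpha$ close to $1$, the generalised arcsine law is exactly the law of $g_1$ for an ordinary renewal process. For random walks, the single-time converse fails for all $\alpha\neq1/2$ close enough to $1/2$.

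One principle lies behind the positive results. Up to a constant, \eqref{arcsine} is the occupation measure of the $1/2$-stable subordinator conditioned to be absorbed continuously at $1$, in the sense of \cite{Chaumont} and \cite[Section 2]{KRS}. Suppose that we average, over the jump sizes of this conditioned process, the relative entropies which compare the earlier laws of $g_t/t$ with \eqref{arcsine}. The logarithms then telescope along its path and leave only boundary terms. Once these are shown to vanish, so must all the entropies.

\section{The last point of a regenerative set}\label{sec:regen}

Let the underlying subordinator have drift $\mathtt d\geq0$ and L\'evy measure $\nu$ on $(0,\infty]$, not both zero. An atom of $\nu$ at $\infty$ stands for killing. We write $U$ for the potential measure and set
\[
r(x)=\nu((x,\infty]),\qquad R(\dd x)=\mathtt d\,\delta_0(\dd x)+r(x)\dd x .
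\]
We abbreviate $U([0,x])$ and $R([0,x])$ to $U(x)$ and $R(x)$. With a hat denoting the Laplace transform, the Laplace exponent is $q\widehat R(q)=1/\widehat U(q)$. Hence
\begin{equation}\label{UR}
(U*R)(\dd x)=\dd x,\qquad x\geq0.
\end{equation}
The compensation formula gives
\begin{equation}\label{lastpoint}
\P(g_t\in\dd x)=U(\dd x)\,r(t-x),\qquad 0\leq x<t.
\end{equation}
See \cite[Chapter III]{Bertoin} for these facts. Recall also that $\cZ$ is the closed range of the $1/2$-stable subordinator.

\begin{theorem}\label{thm:main}
For any regenerative set $\cR$, the following are equivalent.
\begin{itemize}
\item[(i)] The law of $g_1$ is \eqref{arcsine}.
\item[(ii)] $R(x)=R(1)\sqrt{x}$ for $0\leq x\leq1$.
\item[(iii)] $\cR\cap[0,1]$ has the same law as $\cZ\cap[0,1]$.
\end{itemize}
\end{theorem}

Two of the implications are immediate. Under (ii) there is no drift and, after a linear change of time, $\nu$ agrees with the $1/2$-stable L\'evy measure on $(0,1)$ and gives the same mass as it to $[1,\infty]$. The first jump of size at least $1$ almost surely starts from a positive position, and so ends beyond $1$. This gives (iii). That (iii) implies (i) is L\'evy's theorem. In the next two subsections we assume (i) and prove (ii).

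\subsection{An entropy identity}

Define $a(x)=(\pi x)^{-1/2}$ for $x>0$ and $a(x)=0$ for $x\leq0$. The density in \eqref{arcsine} is $a(x)a(1-x)$, and $a*a=1$ on $(0,\infty)$. We begin with some crude consequences of (i).

\begin{lemma}\label{lem:apriori}
We have $\mathtt d=0$ and $r>0$ on $(0,1)$. On $[0,1)$, the measure $U$ has the density
\begin{equation}\label{density}
u(x)=\frac{a(x)a(1-x)}{r(1-x)},
\end{equation}
which is non-increasing on $(0,1/2]$. The functions $f=u/a$ and $k=r/a$ satisfy, for some $C<\infty$,
\begin{equation}\label{fk}
f(x)k(1-x)=1,\qquad |\log f(x)|+|\log k(x)|\leq C\log\frac1{x(1-x)},\qquad 0<x<1.
\end{equation}
\end{lemma}

\begin{proof}
If $r(y)=0$ for some $y<1$, then \eqref{lastpoint} gives $\P(g_1\leq1-y)=0$, which is false. Thus $r>0$ on $(0,1)$, and \eqref{lastpoint} shows that $U$ has the density \eqref{density} on $(0,1)$. On $(0,1/2]$ the numerator in \eqref{density} decreases and the denominator does not, so $u$ is non-increasing there. It is also unbounded near $0$. Since $\mathtt d\,U(\dd x)\leq\dd x$ by \eqref{UR}, we must have $\mathtt d=0$.

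Next, for $0<y<1$, the event $\{g_{1-y}=0\}$ is contained in $\{g_1=0\}\cup\{g_1>1-y\}$. Therefore
\[
U(\{0\})\,r(1-y)\leq\P(g_1>1-y)\leq\sqrt y .
\]
By \eqref{density}, this gives $u(y)\geq U(\{0\})/(\pi y)$. As $u$ is integrable near $0$, it follows that $U(\{0\})=0$.

The identity in \eqref{fk} restates \eqref{density}. For $x\leq1/2$, monotonicity gives $u(1/2)\leq u(x)\leq U(1/2)/x$ and $r(1/2)\leq r(x)\leq R(1/2)/x$. This proves the bound in \eqref{fk} for $x\leq1/2$, and the identity extends it to $x>1/2$.
\end{proof}

Now put
\[
\ell(x)=\log f(x)+\log k(x)=\log\big(\pi x\,u(x)r(x)\big),\qquad 0<x<1 .
\]
The hypothesis (i) makes this function antisymmetric. Indeed, by \eqref{fk},
\begin{equation}\label{anti}
\ell(1-x)=-\ell(x),\qquad 0<x<1.
\end{equation}
Let $\Psi(v)=v-1-\log v$ for $v>0$. This function is convex and non-negative, and vanishes only at $v=1$. Define
\begin{equation}\label{H}
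H(t)=\int_0^t\Psi\big(f(x)k(t-x)\big)\,a(x)a(t-x)\,\dd x,\qquad 0<t<1,
\end{equation}
and
\[
M(s)=\int_0^1h^{s-3/2}H(1-h)\,\dd h\in[0,\infty],\qquad 0\leq s<1/2 .
\]
For almost every $t$, the quantity $H(t)$ is the entropy of \eqref{arcsine} relative to the law of $g_t/t$. By monotone convergence, $M(s)$ increases to $M(0)$ as $s\downarrow0$. Our aim is to prove that $M(0)=0$.

\begin{lemma}\label{lem:identity}
For $0<s<1/2$, we have $M(s)<\infty$ and
\begin{equation}\label{identity}
M(s)=-c(s)\int_0^1\ell(y)\,a(1-y)\,y^{s-1}\,\dd y,\qquad\text{where } c(s)=-\frac{\Gamma(s-1/2)}{\Gamma(s)} .
\end{equation}
Moreover, $c(s)>0$ and $c(s)\sim2\sqrt\pi\,s$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{UR} and Lemma \ref{lem:apriori}, we have $u*r=1$ almost everywhere on $(0,1)$. Expand $\Psi$ in \eqref{H}. The terms $u*r$ and $a*a$ cancel, and the substitution $x\mapsto t-x$ in the term containing $\log k$ gives
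\[
H(t)=-\int_0^t\ell(x)\,a(x)a(t-x)\,\dd x\qquad\text{for almost every }t\in(0,1).
\]
By \eqref{anti}, we have $\int_0^1\ell(y)a(1-y)a(y)\dd y=0$. Substituting $y=1-x$ and using \eqref{anti} again, we obtain, for almost every $h>0$,
\begin{equation}\label{Hdiff}
H(1-h)\1_{\{h<1\}}=-\int_0^1\ell(y)\,a(1-y)\,\big[a(y)-a(y-h)\big]\,\dd y .
\end{equation}

We claim that
\begin{equation}\label{kernel}
\int_0^\infty h^{s-3/2}\big[a(y)-a(y-h)\big]\,\dd h=c(s)\,y^{s-1},\qquad y>0 .
\end{equation}
The integral converges absolutely, and by scaling it suffices to take $y=1$. In that case, $\sqrt\pi$ times the integral equals
\[
\int_0^1h^{s-3/2}\big(1-(1-h)^{-1/2}\big)\dd h+\frac1{1/2-s}.
\]
The first term is analytic in the half-plane $\operatorname{Re}s>-1/2$. For $s>1/2$ it equals $(s-1/2)^{-1}-\sqrt\pi\,\Gamma(s-1/2)/\Gamma(s)$. Analytic continuation gives \eqref{kernel}.

Scaling also shows that, with absolute values inside the integral, the left-hand side of \eqref{kernel} is a finite multiple of $y^{s-1}$. By \eqref{fk}, the function $|\ell(y)|a(1-y)y^{s-1}$ is integrable on $(0,1)$. We may therefore multiply \eqref{Hdiff} by $h^{s-3/2}$, integrate over $h>0$ and apply Fubini's theorem, which gives \eqref{identity}. The last assertion follows from $\Gamma(-1/2)=-2\sqrt\pi$ and $\Gamma(s)\sim1/s$.
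\end{proof}

\begin{remark}
Up to normalisation, \eqref{kernel} is the value at $\lambda=-1/2$ of the Lamperti exponent $\Gamma(1+\lambda)/\Gamma(1+\lambda-\beta)$ of the distance from a $\beta$-stable subordinator to a fixed level, with $\beta=1/2-s$; see \cite{CC} and \cite[Section 2.3]{KRS}. The zero of $c$ at $s=0$ is the harmonicity that allows the $1/2$-stable subordinator to be conditioned to approach the level continuously. It is this zero that reduces \eqref{identity} to a boundary term as $s\downarrow0$.
\end{remark}

\subsection{Removing the boundary term}

Lemma \ref{lem:identity} will give $M(0)=0$ if we know that $\ell(0+)=0$. This is not obvious, because we have assumed nothing about the small jumps. We obtain it by showing that $M$ itself controls the behaviour of $U$ and $R$ at the origin. Put
\[
Q_U(z)=\frac{U(z)}{2z\,u(z)},\qquad Q_R(z)=\frac{R(z)}{2z\,r(z)},\qquad 0<z<1 .
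\]

\begin{lemma}\label{lem:lower}
For $0\leq s<1/2$ and $Q\in\{Q_U,Q_R\}$,
\[
\int_0^1\Psi(Q(z))\,z^{s-1}\,\dd z\leq\frac\pi2M(s).
\]
\end{lemma}

\begin{proof}
By \eqref{fk}, we have $k(1-h-x)=1/f(x+h)$. Hence, with $\varphi=f$,
\[
H(1-h)=\int_0^{1-h}\Psi\left(\frac{\varphi(x)}{\varphi(x+h)}\right)a(x)a(1-h-x)\,\dd x .
\]
The substitution $x\mapsto t-x$ in \eqref{H} shows that the same holds with $\varphi=k$. Set $z=x+h$, and use $a(1-z)\geq\pi^{-1/2}$ and $h^{s-3/2}\geq z^{s-3/2}$. This gives
\[
M(s)\geq\frac2\pi\int_0^1z^{s-1}\left[\int_0^z\Psi\left(\frac{\varphi(x)}{\varphi(z)}\right)\frac{\dd x}{2\sqrt{xz}}\right]\dd z .
\]
The inner integral is taken against a probability measure on $(0,z)$. Under this measure, the mean of $\varphi(x)/\varphi(z)$ is $Q_U(z)$ when $\varphi=f$ and $Q_R(z)$ when $\varphi=k$. Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:boundary}
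We have $\ell(z)\to0$ as $z\downarrow0$.
\end{lemma}

\begin{proof}
We first show that $M(0)<\infty$. From the definitions,
\begin{equation}\label{ellQ}
-\ell(z)=\log Q_U(z)+\log Q_R(z)+\log\frac{4z}{\pi U(z)R(z)} .
\end{equation}
By \eqref{UR}, we have $U(z)R(z)\geq z$. Since $\log v\leq\Psi(v)+1$ for all $v>0$, it follows that
\[
-\ell\leq\Psi(Q_U)+\Psi(Q_R)+3 .
\]
We insert this in the part of \eqref{identity} with $y\leq1/2$, where $a(1-y)\leq1$. The remaining part of the integral is bounded by a constant $C'$ which does not depend on $s$. Lemma \ref{lem:lower} now yields
\[
M(s)\leq c(s)\left[\pi M(s)+\frac3s+C'\right],\qquad 0<s<1/2.
\]
As $M(s)$ is finite and $c(s)\sim2\sqrt\pi s$, we conclude that $M(0)=\lim_{s\downarrow0}M(s)\leq6\sqrt\pi$.

Let $Q\in\{Q_U,Q_R\}$. By Lemma \ref{lem:lower}, we now have $\int_0^1\Psi(Q(z))\,\dd z/z<\infty$. Also, $zQ(z)$ is non-decreasing on $(0,1/2]$, because $u$ and $r$ are non-increasing there. Fix $\varepsilon>0$ and let $z$ be small. If $Q(z)\geq{\rm e}^{2\varepsilon}$, then $Q\geq{\rm e}^{\varepsilon}$ on $[z,{\rm e}^\varepsilon z]$. If $Q(z)\leq{\rm e}^{-2\varepsilon}$, then $Q\leq{\rm e}^{-\varepsilon}$ on $[{\rm e}^{-\varepsilon}z,z]$. In either case the interval contributes at least $\varepsilon\min\{\Psi({\rm e}^{\varepsilon}),\Psi({\rm e}^{-\varepsilon})\}$ to the convergent integral. This cannot happen for arbitrarily small $z$, so $Q(z)\to1$ as $z\downarrow0$.

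It follows that, for each $\theta>0$,
\[
\log\frac{U(\theta z)}{U(z)}=\int_z^{\theta z}\frac{\dd y}{2y\,Q_U(y)}\longrightarrow\frac12\log\theta\qquad\text{as }z\downarrow0,
\]
and likewise for $R$. Thus $U$ and $R$ are regularly varying at $0$ with index $1/2$. Karamata's theorem \cite[Section 1.7]{BGT} gives $\widehat U(1/z)\sim\Gamma(3/2)U(z)$ and $\widehat R(1/z)\sim\Gamma(3/2)R(z)$. Since $\widehat U(1/z)\widehat R(1/z)=z$, we find that $U(z)R(z)\sim4z/\pi$. All three terms on the right-hand side of \eqref{ellQ} therefore tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (i). By Lemma \ref{lem:boundary} and \eqref{fk}, the integral in \eqref{identity} is $o(1/s)$ as $s\downarrow0$. Hence $M(0)=\lim_{s\downarrow0}M(s)=0$. Lemma \ref{lem:lower} then shows that $Q_R=1$ almost everywhere on $(0,1)$. In other words $(\log R)'(z)=1/(2z)$ almost everywhere, which is (ii).
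\end{proof}

\subsection{Sequences of regenerative sets}

Because Theorem \ref{thm:main} holds without any side condition, it can be applied to subsequential limits. Let $\cR^{(j)}$, $j\geq1$, be arbitrary regenerative sets, and let $g^{(j)}_t$, $\nu_j$, $r_j$, $R_j$ and $U_j$ be the associated quantities.

\begin{theorem}\label{thm:sequence}
As $j\to\infty$, the following are equivalent.
\begin{itemize}
\item[(i)] $g_1^{(j)}$ converges in law to \eqref{arcsine}.
\item[(ii)] $R_j(x)/R_j(1)\to\sqrt x$ for every $x\in(0,1]$.
\item[(iii)] $\cR^{(j)}\cap[0,1]$ converges in law to $\cZ\cap[0,1]$ for the Hausdorff distance.
\item[(iv)] $\E[g^{(j)}_t]\to t/2$ for every $t\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
None of the statements is affected if we change time linearly so that $R_j(1)=1$, and move the mass of $\nu_j$ on $(1,\infty]$ to the point $2$. The functions $R_j$ are then concave, non-decreasing, bounded by $2$ and constant on $[2,\infty)$. Every subsequence has a further subsequence along which $R_j$ converges on $(0,\infty)$ to a function $R$ with the same properties and with $R(1)=1$. This limit belongs to a subordinator, for which we use the notation without the index $j$.

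Along such a subsequence, $r_j\to r$ at the continuity points of $r$, and the Laplace exponents converge. Hence $U_j\to U$ vaguely, and the subordinators converge in law in the Skorokhod topology \cite[Corollary VII.3.6]{JS}. Statement (ii) says exactly that every such limit has $R(x)=\sqrt x$ on $[0,1]$.

\emph{(i) implies (ii).} For $0<x<y<1$, formula \eqref{lastpoint} gives
\[
U_j((x,y])\,r_j(1-x)\leq\P\big(x<g_1^{(j)}\leq y\big)\leq U_j((x,y])\,r_j(1-y).
\]
For $x$ and $y$ outside a countable set, we may pass to the limit and obtain
\[
U((x,y])\,r(1-x)\leq\int_x^ya(z)a(1-z)\,\dd z\leq U((x,y])\,r(1-y).
\]
The second inequality shows that $r>0$ on $(0,1)$, and then the first shows that $U$ has no atoms in $(0,1)$. Summing over finer and finer partitions, we get $U(\dd z)r(1-z)=a(z)a(1-z)\dd z$ on $(0,1)$. So $g_1$ has the law \eqref{arcsine}, and Theorem \ref{thm:main} applies.

\emph{(ii) implies (iii).} By Theorem \ref{thm:main}, each limit has $\cR\cap[0,1]$ distributed as $\cZ\cap[0,1]$. In particular, the limiting subordinator almost surely jumps from strictly below $1$ to strictly above $1$. At such a path, the map that sends a non-decreasing path to the part of its closed range in $[0,1]$ is continuous from the Skorokhod topology to the Hausdorff one. The continuous mapping theorem gives (iii).

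\emph{(iii) implies (i),} because the maximum of a compact set is continuous for the Hausdorff distance.

\emph{(ii) implies (iv).} For $t\in(0,1]$, the sets $t^{-1}\cR^{(j)}$ also satisfy (ii). By what we have just proved, $g_t^{(j)}/t$ converges in law to \eqref{arcsine}, whose mean is $1/2$.

\emph{(iv) implies (ii).} By \eqref{lastpoint}, the function $\Lambda_j(t)=t-\E[g^{(j)}_t]$ is the convolution of $U_j$ with the function $y\mapsto y\,r_j(y)$. Hence \eqref{UR} gives
\[
\int_{[0,t]}\Lambda_j(t-y)\,R_j(\dd y)=\int_0^ty\,r_j(y)\,\dd y .
\]
The convergence in (iv) is uniform on $[0,1]$, since $g_t^{(j)}$ is non-decreasing in $t$. In the limit we find that $\frac12\int_0^tR(y)\dd y=\int_0^ty\,r(y)\dd y$ for $t\leq1$. Thus $2yR'(y)=R(y)$ almost everywhere on $(0,1)$, and $R(y)=\sqrt y$ there.
\end{proof}

A renewal process is the range of a compound Poisson subordinator, so we obtain the following form of the Dynkin--Lamperti theorem.

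\begin{corollary}
Consider a renewal process whose positive steps have tail $\overline F$, and let $(t_j)$ be any sequence of positive times. Then $g_{t_j}/t_j$ converges in law to \eqref{arcsine} if and only if
\[
\frac{\int_0^{xt_j}\overline F(y)\,\dd y}{\int_0^{t_j}\overline F(y)\,\dd y}\longrightarrow\sqrt x\qquad\text{for every }x\in(0,1].
\]
\end{corollary}

\section{Time spent positive by a L\'evy process}\label{sec:positive}

Let $X$ be a real L\'evy process issued from the origin. Take for $\cR$ the closed range of its ascending ladder time process, using strict ladder times if $X$ is compound Poisson. Sparre Andersen's identity states that, for each fixed $t>0$, the variables $A_t$ and $g_t$ have the same law; see \cite[Chapter VI]{Bertoin}. In particular,
\begin{equation}\label{mean}
\E[g_t]=\int_0^t\P(X_s>0)\,\dd s .
\end{equation}

\begin{theorem}\label{thm:levy}
\begin{itemize}
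\item[(a)] Fix $T>0$. Then $A_T/T$ has the law \eqref{arcsine} if and only if $\P(X_t>0)=1/2$ for every $t\in(0,T]$.
\item[(b)] Let $X^{(j)}$ be any sequence of real L\'evy processes. Then $A^{(j)}_1$ converges in law to \eqref{arcsine} if and only if $\int_0^t\P(X^{(j)}_s>0)\,\dd s\to t/2$ for every $t\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{proof}
In view of \eqref{mean}, part (b) is the equivalence of (i) and (iv) in Theorem \ref{thm:sequence}. Applying it to the constant sequence $(X_{Tt}:t\geq0)$ gives (a), with ``almost every $t$'' in place of ``every $t$''.

Suppose then that $\P(X_t>0)=1/2$ for almost every $t\leq T$. The process cannot have a finite L\'evy measure and no Gaussian part, for then $\P(X_t>0)$ would tend to $0$ or $1$ as $t\downarrow0$. Hence $X_t$ has no atoms for $t>0$ \cite[Theorem 27.4]{Sato}. Continuity in probability now shows that $t\mapsto\P(X_t>0)$ is continuous on $(0,\infty)$, and (a) follows.
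\end{proof}

\subsection{Random walks}

Let $(S_k:k\geq0)$ be a real random walk with $S_0=0$, and let $N_n$ be the number of $k\in\{1,\dots,n\}$ with $S_k>0$. Then $N_n$ has the same law as the last strict ascending ladder epoch in $[0,n]$; see \cite[Section XII.8]{Feller}. Applying Theorem \ref{thm:sequence} to the rescaled ladder epochs gives a version of Spitzer's theorem for subsequences and triangular arrays.

\begin{corollary}
Let $S^{(j)}$ be any random walks and let $n_j\to\infty$. Then $N^{(j)}_{n_j}/n_j$ converges in law to \eqref{arcsine} if and only if
\[
\frac1{n_j}\sum_{1\leq k\leq tn_j}\P\big(S_k^{(j)}>0\big)\longrightarrow\frac t2\qquad\text{for every }t\in(0,1].
\]
\end{corollary}

There is also an exact statement at a fixed time $n$. For $\rho\in\R^n$, define $u_0(\rho),\dots,u_n(\rho)$ as the first $n+1$ Taylor coefficients of $\exp\{\sum_{k=1}^n\rho_kz^k/k\}$. Write $\mathbf e=(1,\dots,1)$ and $r_k(\rho)=u_k(\mathbf e-\rho)$. When $\rho_k=\P(S_k>0)$, Sparre Andersen's formula \cite{SA}, \cite[Sections XII.7--8]{Feller} reads
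\begin{equation}\label{SA}
\P(N_t=k)=u_k(\rho)\,r_{t-k}(\rho),\qquad 0\leq k\leq t\leq n.
\end{equation}
For $\rho=\mathbf e/2$ we have $u_k=r_k=b_k:=4^{-k}\binom{2k}k$, which gives the discrete arcsine law.

\begin{theorem}\label{thm:walk}
Fix $n\geq2$.
\begin{itemize}
\item[(a)] If $\P(N_n=k)\geq b_kb_{n-k}$ for $1\leq k\leq n-1$, then all these inequalities are equalities, and $\P(S_k>0)=1/2$ for $1\leq k\leq n-1$.
\item[(b)] We have $\P(N_n=k)=b_kb_{n-k}$ for $0\leq k\leq n$ if and only if $\P(S_k>0)=1/2$ for $1\leq k\leq n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\rho_k=\P(S_k>0)$. Under the hypothesis of (a), formula \eqref{SA} shows that $u_k$ and $r_k$ are positive for $k\leq n-1$. Put $\ell_k=\log(u_kr_k/b_k^2)$, and note that $\ell_0=0$. For $1\leq t\leq n-1$, consider the relative entropy
\[
H_t=\sum_{k=0}^tb_kb_{t-k}\log\frac{b_kb_{t-k}}{\P(N_t=k)}=-\sum_{k=1}^tb_kb_{t-k}\,\ell_k .
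\]
The second expression comes from \eqref{SA} and the symmetry $k\mapsto t-k$.

The positive numbers $m_h=b_{h-1}-b_h$, $h\geq1$, have generating function $1-\sqrt{1-z}$. Hence $\sum_{h=1}^im_hb_{i-h}=b_i$ for $i\geq1$. Exchanging the order of summation, and then using the symmetry $k\mapsto n-k$, we obtain
\begin{equation}\label{discrete}
\sum_{h=1}^{n-1}m_hH_{n-h}=-\sum_{k=1}^{n-1}b_kb_{n-k}\,\ell_k=\sum_{k=1}^{n-1}b_kb_{n-k}\log\frac{b_kb_{n-k}}{\P(N_n=k)} .
\end{equation}
Every term on the left is non-negative and every term on the right is non-positive, so they all vanish. In particular, $N_t$ has the discrete arcsine law for $t\leq n-1$. Taking expectations gives $\rho_1+\dots+\rho_t=t/2$ for these $t$, which proves (a).

For (b), if $N_n$ has the discrete arcsine law, then (a) applies, and $\E[N_n]=n/2$ gives $\rho_n=1/2$ as well. The converse follows from \eqref{SA}.
\end{proof}

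\section{Generalised arcsine laws}\label{sec:general}

The classical converses treat all $\alpha\in(0,1)$ alike, so one might expect the same of the results above. In this section we show that this is not so. For the range of an $\alpha$-stable subordinator, $g_1$ has the density
\[
p_\alpha(x)=\frac{\sin\pi\alpha}{\pi}\,x^{\alpha-1}(1-x)^{-\alpha},\qquad 0<x<1 .
\]
The next theorem shows that a discrete set can produce the same law.

\begin{theorem}\label{thm:renewal}
For every $\alpha\in[15/16,1)$ there is a renewal process, whose steps have a density on $(0,1)$, for which $g_1$ has the density $p_\alpha$.
\end{theorem}

\begin{proof}
Write $\beta=1-\alpha\leq1/16$ and $\kappa=\pi^{-1}\sin\pi\beta$, so that $2\beta/3\leq\kappa\leq\beta$. On $(0,1)$, put
\[
p(x)=p_\alpha(x)=\kappa\,x^{-\beta}(1-x)^{\beta-1},\qquad v(x)=2\beta\,x^{-2\beta}(1-x)^{\beta-1}.
\]
For $0<x<t<1$ we have $(1-x)(1-t+x)\geq1-t$. Moreover, $\int_0^1(y(1-y))^{-2\beta}\dd y\leq(1-4\beta)^{-1}$ by the Cauchy--Schwarz inequality. Hence
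\begin{equation}\label{vv}
(v*v)(t)\leq\frac{4\beta^2}{1-4\beta}\,t^{1-4\beta}(1-t)^{\beta-1}\leq\frac\beta3\,t^{-\beta}(1-t)^{\beta-1}\leq\frac{p(t)}2 .
\end{equation}

Let $K$ be the set of probability densities $w$ on $(0,1)$ with $p/2\leq w\leq v$. It contains $p$, and it is a convex, weakly compact subset of $L^1(0,1)$, on which the weak topology is metrisable. For $w\in K$, define on $(0,1)$
\[
r_w(x)=\int_x^1w(y)\,\dd y,\qquad u_w(x)=\frac{p(x)}{r_w(1-x)},\qquad \mathcal Tw=u_w-u_w*w .
\]
Since $\kappa x^\beta/(2\beta)\leq r_w(1-x)\leq1$, we have $p\leq u_w\leq v$. Together with \eqref{vv}, this gives $p/2\leq\mathcal Tw\leq v$. Also
\[
\int_0^1\mathcal Tw(x)\,\dd x=\int_0^1u_w(x)\,r_w(1-x)\,\dd x=1 .
\]
Thus $\mathcal T$ maps $K$ into itself. If $w_j\to w$ weakly in $K$, then $r_{w_j}\to r_w$ pointwise, so $u_{w_j}\to u_w$ in $L^1$ by dominated convergence. It follows that $\mathcal Tw_j\to\mathcal Tw$ weakly.

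By the Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point $w$. It satisfies $u_w=w+u_w*w$ on $(0,1)$. This renewal equation has a unique integrable solution, so $u_w$ is the renewal density on $(0,1)$ of the process with step density $w$. By \eqref{lastpoint}, the density of $g_1$ is $u_w(x)r_w(1-x)=p(x)$.
\end{proof}

For random walks, counterexamples exist with $\alpha$ arbitrarily close to $1/2$. Fix $n\geq2$ and define
\[
\Phi(\rho)=\big(u_k(\rho)\,r_{n-k}(\rho)\big)_{0\leq k\leq n},\qquad\rho\in\R^n .
\]
The coordinates of $\Phi(\rho)$ sum to $1$, so we may view $\Phi$ as a map from $\R^n$ to $\R^n$. The discrete generalised arcsine law is $\Phi(\alpha\mathbf e)$. By \eqref{SA}, it is the law of $N_n$ whenever $\P(S_k>0)=\alpha$ for $1\leq k\leq n$.

\begin{theorem}\label{thm:nearhalf}
For each $n\geq2$ there is an $\varepsilon>0$ with the following property. If $0<|\alpha-1/2|<\varepsilon$, then there is a random walk for which $N_n$ has the law $\Phi(\alpha\mathbf e)$, although $\P(S_k>0)\neq\alpha$ for some $k\leq n$.
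\end{theorem}

The proof rests on two lemmas. The first uses the Chebyshev nodes, in a way that is familiar from Markov's moment problem.

\begin{lemma}\label{lem:realise}
Every $\rho$ in some neighbourhood of $\mathbf e/2$ is of the form $(\P(S_k>0))_{1\leq k\leq n}$ for some random walk.
\end{lemma}

\begin{proof}
Take $0=v_0<v_1<\dots<v_n<v_{n+1}=1$. Let a step equal $(-1)^{n-i}(n+1)^i$ with probability $v_i-v_{i-1}$, for $1\leq i\leq n+1$. For $k\leq n$, the sign of $S_k$ is that of its largest step in absolute value. Hence
\[
\P(S_k>0)=\sum_{i=1}^n(-1)^{n-i}v_i^k .
\]
The Jacobian of the right-hand side with respect to $(v_1,\dots,v_n)$ is a non-zero multiple of a Vandermonde determinant. By the inverse function theorem, it remains to find one choice of the $v_i$ that gives $\mathbf e/2$.

Choose $v_i=\sin^2(i\pi/(2n+2))$. For $1\leq k\leq n$, the function $\sin^{2k}(\theta/2)$ is a cosine polynomial of degree $k<n+1$. Its alternating sum over the points $\theta=i\pi/(n+1)$, $0\leq i\leq2n+1$, therefore vanishes. This says that $2\sum_{i=1}^n(-1)^iv_i^k+(-1)^{n+1}=0$, as required.
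\end{proof}

\begin{lemma}\label{lem:injective}
The map $\Phi$ is injective on $(1/2,1)^n$.
\end{lemma}

\begin{proof}
Suppose that $\Phi(\rho)=\Phi(\tilde\rho)$, and mark with a tilde the sequences associated with $\tilde\rho$. All of $u_k$, $r_k$, $\tilde u_k$, $\tilde r_k$ and $w_k:=u_k(\rho+\tilde\rho-\mathbf e)$ are positive. Up to index $n$, we have the convolution identities $w*r=\tilde u$ and $w*\tilde r=u$. Put $\eta_i=\tilde r_i/r_i$. Our assumption says that $\eta_i\tilde u_{n-i}=u_{n-i}$. Expanding the square,
\[
\sum_{i+j\leq n}w_{n-i-j}\,r_ir_j\,(\eta_i-\eta_j)^2=2\sum_{i=0}^n\tilde r_i\,(\eta_i\tilde u_{n-i}-u_{n-i})=0 .
\]
The terms with $j=0$ give $\eta_i=\eta_0=1$ for all $i\leq n$. Thus $\tilde r=r$, and so $\tilde\rho=\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nearhalf}]
Let $B$ be an open ball centred at $\mathbf e/2$ whose closure lies in the neighbourhood of Lemma \ref{lem:realise}. By Theorem \ref{thm:walk}(b), the point $\Phi(\mathbf e/2)$ is not in $\Phi(\partial B)$. The Brouwer degree $\deg(\Phi,B,\cdot)$ is therefore constant on a neighbourhood $V$ of this point. Now $V$ contains laws that give mass strictly greater than $b_kb_{n-k}$ to each $k\in\{1,\dots,n-1\}$. By Theorem \ref{thm:walk}(a), these are not in $\Phi(\overline B)$. Hence the degree is $0$ on $V$.

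Let $\alpha>1/2$ be so close to $1/2$ that $\alpha\mathbf e\in B$ and $\Phi(\alpha\mathbf e)\in V$. A continuous injection has local degree $\pm1$; see \cite[Chapter 3]{Lloyd}. By Lemma \ref{lem:injective}, the degree at $\Phi(\alpha\mathbf e)$ would thus be $\pm1$ if $\alpha\mathbf e$ were its only preimage in $B$. So there is another preimage in $B$, and Lemma \ref{lem:realise} supplies the random walk. The case $\alpha<1/2$ follows because $B$ is invariant under $\rho\mapsto\mathbf e-\rho$, and this map reverses the order of the coordinates of $\Phi$.
\end{proof}

\begin{remark}
We have not determined all the values of $\alpha$ for which a single-time converse holds in continuous time. For regenerative sets it holds at $\alpha=1/2$ and fails for $\alpha\geq15/16$, and the other values remain open. For the time spent positive by a L\'evy process, the question remains open for every $\alpha\neq1/2$. The proof of Theorem \ref{thm:main} does not extend, because it uses the symmetry of \eqref{arcsine} to combine $u$ and $r$ into the single function $\ell$.
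\end{remark}

\end{document}
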